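\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\SW}{sw}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\title{Fair and Efficient Allocation\\with Nearly Optimal Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many bits must $n$ agents with additive preferences reveal in order to divide $m$ indivisible goods fairly? We give a deterministic protocol that achieves envy-freeness up to one good (EF1) with $n\cdot\mathrm{polylog}(m)$ bits in total, which is optimal up to the polylogarithmic factor. The best earlier bounds were $O(m\log m)$ and $O(n^8\log m)$. We also determine, up to a logarithmic factor, how the loss in social welfare depends on the number of bits, both with and without EF1.
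\end{abstract}

\section{Introduction}

A fair division of goods must reflect the preferences of the agents who receive them. These preferences are private, so every allocation method begins by eliciting them. Even when valuations are additive, a full report from $n$ agents about $m$ goods consists of $nm$ real numbers, and it is natural to ask for less.

\citet{HS21} study what can be done when each agent ranks only her $k$ favorite goods. Their findings on envy-freeness up to one good (EF1) \citep{LMMS04,Bud11} are discouraging. To guarantee EF1, every agent has to rank at least $m-n$ goods. Moreover, even with complete rankings, every deterministic EF1 rule has \emph{distortion} $\Omega(n^2)$: its social welfare can fall short of the optimum by that factor. They close by asking how information trades off against distortion if the designer may ask arbitrary questions and information is counted in bits.

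In this model, even the cost of fairness alone has been unknown. Share-based guarantees are cheap: \citet{Fei25} gives every agent half of her maximin share with $O(\log m)$ expected bits per agent. Envy appears much harder, since there are about $n^2$ comparisons to satisfy and a change to one bundle concerns every agent. For EF1, Feige's bounds leave a gap between $\Omega(n\log(m/n))$ bits and the $O(m\log m)$ bits used by round robin. \citet{LLTZ26} recently obtained $O(n^8\log m)$, which is optimal for a constant number of agents. In general, however, both upper bounds ask the average agent for polynomially many bits.

Must an agent say more and more as the population grows, or can she be protected from envy by a message far too short to mention each of the other bundles? And once fairness is secured, how much welfare does further communication buy? This paper resolves both questions up to polylogarithmic factors.

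\subsection{Our Contribution}

Our main result (Theorem~\ref{thm:ef1}) is a deterministic protocol that allocates all the goods, satisfies EF1 exactly, and uses $O(n\log^{14}m)$ bits in total. Values may be arbitrary nonnegative reals, and the bound does not depend on their precision. Thus the average agent sends polylogarithmically many bits, and up to such factors EF1 costs no more than an approximate maximin share. We have not tried to optimize the exponent.

We also answer the question of \citet{HS21}, for unconstrained allocation and for EF1. Suppose the agents may send $b$ bits each on average, where $b$ is at least a fixed polylogarithm of $m$, and let
\begin{equation}\label{eq:D}
D=\min\Bigl\{n,\ \max\Bigl\{1,\frac{m}{nb}\Bigr\}\Bigr\}.
\end{equation}
Up to a logarithmic factor, the optimal distortion is $D$ without a fairness requirement and $\sqrt{nD}$ subject to EF1 (Table~\ref{tab}). The upper bounds are deterministic, while the lower bounds allow randomization. So the factor-$n$ advantage that randomized EF1 rules enjoy under ordinal elicitation disappears.

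\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Complete rankings} & \multicolumn{2}{c|}{$b$ bits per agent}\\
Fairness & Det & Rand & Lower bound (Rand) & Upper bound (Det)\\\hline
None & $n$ & $n$ & $\Omega(D)$ & $O(D\log m)$\\
EF1 & $\Theta(n^2)$ & $\Theta(n)$ & $\Omega(\sqrt{nD})$ & $O(\sqrt{nD\log m})$\\\hline
\end{tabular}
\caption{Optimal distortion. The entries for rankings, which are worst-case over $m$, are from \citet{HS21}. The others are proved here.}
\label{tab}
\end{table}

\subsection{Related Work}

The communication complexity of dividing indivisible goods was first studied by \citet{PR20}, for valuations beyond additive. \citet{Fei25} treats additive valuations in the model used here. For $m\ge 2n$, he proves that maximin share allocations require $\Omega(n\log(m/n))$ bits, even with randomization and identical binary valuations. On such instances EF1 implies the maximin share guarantee, so the bound applies to EF1 too.

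A second line of work counts queries. \citet{OPS21} and \citet{BLLST24} find EF1 allocations for up to three additive agents with $O(\log m)$ value queries and comparison queries, respectively. For general $n$, \citet{LLTZ26} use $O(n^8\log m)$ comparisons, each answered by one bit, and \citet{DI26} use $O(n^5\log^2m)$ value queries, each answered by a real number. Like the last two papers, we set a few goods aside and insert them at the end. Our messages are more general than these queries, so we make no claim about query complexity.

On the efficiency side, the price of EF1 under full information is $\Theta(\sqrt n)$ \citep{BLMS21,BBS20}. Our lower bound generalizes an instance of \citet{BLMS21}, and our upper bound refines their result that round robin in a suitable order loses a factor of $O(\sqrt n\log(mn))$. Tradeoffs between bits and distortion in voting are due to \citet{MPSW19,MSW20}.

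Finally, our protocol is assembled from several known tools. Its basic step is the ascending auction of \citet{CK81} and \citet{DGS86}, run with shrinking increments as in \citet{Ber88}. \citet{DNO14} use such auctions for matching with little communication. The reason our auctions stop quickly is the principle that expansion yields short augmenting paths \citep{Mot94,BHR19}. Adding up prices over successive matchings comes from fair division with subsidies \citep{HS19,BDNSV20}, and certifying EF1 through bang-per-buck prices comes from \citet{BKV18}.

\section{Model}

Write $[j]=\{1,\dots,j\}$. There is a set $N=[n]$ of agents and a set $M$ of $m$ goods. We assume $m\ge n\ge2$; with fewer goods, giving them to distinct agents is EF1. Throughout, $\lambda=\lceil\log_2m\rceil$. Agent $i$ privately knows an additive valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(M)=1$. The normalization matters only for welfare. A \emph{partial allocation} $A=(A_1,\dots,A_n)$ consists of disjoint subsets of $M$, and it is an \emph{allocation} if they cover $M$. Its social welfare is $\SW(A)=\sum_iv_i(A_i)$. The largest possible welfare is denoted $\OPT$; note that $1\le\OPT\le n$. We extend any function on goods to sets by summation.

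\begin{definition}[EF1]
A partial allocation $A$ is \emph{EF1} if, whenever $i,j\in N$ and $A_j\ne\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$.
\end{definition}

\begin{definition}[Protocol]
In a \emph{deterministic protocol}, agents write bits on a public board. The board determines who writes next, when to stop, and which allocation is returned. Each bit is a function of the board and the writer's valuation. The \emph{cost} is the worst-case total number of bits. The protocol has \emph{budget} $b\ge 1$ if its cost is at most $nb$.
\end{definition}

Agents follow the protocol; we do not consider incentives. A \emph{randomized protocol} is a distribution over deterministic ones. It has budget $b$, or is EF1, if every protocol in its support has that property on all inputs. For given $n$ and $m$, the \emph{distortion} of a protocol is the supremum of $\OPT/\E[\SW(A)]$ over all valuations, where $A$ is its output. The quantity $D$ is always given by~\eqref{eq:D}.

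\section{Distortion of Allocation Protocols}

We first look at welfare alone. This isolates the loss caused by limited communication and introduces a counting argument that we reuse for EF1.

\begin{theorem}\label{thm:none}
There is a constant $C$ such that, for all $b\ge C\lambda$, some deterministic protocol with budget $b$ has distortion $O(D\lambda)$. Every randomized protocol with budget $b\ge1$ has distortion $\Omega(D)$.
\end{theorem}

\begin{proof}
Giving everything to one agent has distortion at most $n$, so for the upper bound it suffices to achieve $O(1+m\lambda/(nb))$. For $\theta=1,\frac12,\dots,2^{-\lambda-1}$, let the agents in turn claim all unclaimed goods worth at least $\theta$ to them. Stop early if $q$ goods have been claimed, and allocate the unclaimed goods arbitrarily. The cost is $O((n+q)\lambda)$, so we can take $q=\Theta(nb/\lambda)$.

Each claimed good goes to an agent who values it at least half as much as anyone does. If we stop early at threshold $\theta$, each unclaimed good is worth at most $2\theta\le2\SW(A)/q$ to everyone. Otherwise each is worth less than $1/(2m)$, and together they contribute at most $\OPT/2$ to the optimum. In both cases $\OPT\le(4+2m/q)\SW(A)$.

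For the lower bound, let $k\le m$ and $t=\lfloor m/k\rfloor$. A \emph{random $k$-coloring} arranges $kt$ fixed goods in $t$ rows of length $k$ and colors each row by an independent, uniformly random bijection to $[k]$. The other goods have no color.

\begin{lemma}\label{lem:count}
Assign to each agent a fixed set of at most $r$ colors. Let $X(A)$ be the number of goods whose color lies in the set of their recipient under $A$. For a random $k$-coloring and any fixed family $\mathcal A$ of at most $2^{nb}$ allocations, $\E[\max_{A\in\mathcal A}X(A)]\le nb+4rt$.
\end{lemma}

\begin{proof}
Fix $A$. Any $j$ given goods of one row are all counted with probability at most $r^j/(k(k-1)\cdots(k-j+1))\le(er/k)^j$. Here we used that the geometric mean of the $j$ largest factors of $k!$ is at least $(k!)^{1/k}\ge k/e$. The rows are independent, and $2^{X(A)}$ is the number of subsets of the counted goods. Hence $\E[2^{X(A)}]\le(1+er/k)^{kt}\le2^{4rt}$. By Jensen's inequality, $\E[\max_AX(A)]\le\log_2\sum_A\E[2^{X(A)}]\le nb+4rt$.
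\end{proof}

Take $k=n$, and let agent $i$ have value $1/t$ for each good of color $i$. Then $\OPT=n$. A deterministic protocol with budget $b$ has at most $2^{nb}$ possible outputs. By Lemma~\ref{lem:count} with $r=1$, its expected welfare is at most $4+nb/t\le4+2n^2b/m$. By averaging, every randomized protocol obeys this bound on some fixed coloring. Its distortion is therefore at least $\frac16\min\{n,m/(nb)\}$, and it is also at least $1$.
\end{proof}

\subsection{Fairness Lower Bound}

Under EF1, a bit buys less welfare. Before one agent can receive many goods that she likes, everyone who would envy her must be compensated, and those agents need bits to identify goods that they like.

\begin{theorem}\label{thm:lower}
Every randomized EF1 protocol with budget $b\ge1$ has distortion $\Omega(\sqrt{nD})$.
\end{theorem}

\begin{proof}
Let $G=\max\{1,\lfloor D/2\rfloor\}$, so $D/4\le G\le\min\{D,n/2\}$. Let $r=\lfloor\sqrt{n/(2G)}\rfloor\ge1$ and $k=Gr$. Then $n/8\le Gr^2\le n/2$, which gives $k\le n/2$ and
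\[
nD/32\le k^2\le nD/2\le m/2 .
\]
Take a random $k$-coloring; it has $t\ge m/(2k)\ge k$ rows. Group the colors into $G$ \emph{palettes} of $r$ colors each. Agent $i\in[k]$ is a \emph{specialist}, with value $1/t$ for each good of color $i$. Thus $\OPT\ge k$. The other $n-k\ge Gr^2$ agents are \emph{generalists}. We divide them among the palettes so that each palette has at least $r^2$ of them. A generalist has value $1/(rt)$ for each good with a color in her palette.

Let $A$ be the output, and let $X$ be the number of goods that $A$ gives to generalists who value them. Suppose specialist $i$ receives $y_i$ goods of her color. By EF1, every generalist of the corresponding palette receives at least $y_i-1$ goods that she values. Each palette has $r$ specialists and at least $r^2$ generalists, so $\sum_{i\le k}(y_i-1)\le X/r$. Therefore
\[
\SW(A)\le\frac{k+X/r}{t}+\frac X{rt}\le1+\frac{2X}{rt}.
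\]
If $G=1$, then $X\le kt=rt$. Otherwise $G\le D/2\le m/(2nb)$, so $rt\ge m/(2G)\ge nb$. In this case Lemma~\ref{lem:count}, with empty color sets for the specialists, gives $\E[X]\le5rt$. Either way, the expected welfare is at most $11$ on some fixed coloring, and the distortion is at least $k/11\ge\sqrt{nD}/63$.
\end{proof}

\section{EF1}

We now come to the main result. We first show how little communication EF1 needs, and then use the same protocol to match Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:ef1}
There is a deterministic EF1 protocol of cost $O(n\log^{14}m)$.
\end{theorem}

Here is the idea. If we deal the goods into random piles, the piles are roughly equal for everyone. We can make the agents prefer different piles by an auction in which a contested pile is trimmed. Trimming one good at a time takes too many bids, so we trim large blocks first and then smaller ones. The danger is a chain reaction, in which a small error is passed along many agents and grows at every step. We prevent it by letting each agent hold several piles that are nearly her favorite, and asking her to give up one of them whenever the block size is halved.

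This allocates only a fraction of the goods, and repeating it would accumulate envy. So we finish each repetition with an auction in fictitious money, which records the remaining envy almost exactly as a difference of public prices. These prices add up over the repetitions to a polylogarithmic amount. We settle the differences once, at the end, using goods that were reserved in advance to act as coins.

\begin{proof}[Proof of Theorem~\ref{thm:ef1}]
We use the parameters
\[
L=20\lambda^2,\quad \Gamma=20000L\lambda,\quad \Delta=9L\Gamma,\quad \rho=16\lambda^2,\quad K=\rho L\Delta+1,\quad \e=\Delta/m^2 .
\]
Thus $\Gamma=O(\lambda^3)$, $\Delta=O(\lambda^5)$, and $K=O(\lambda^9)$. Round robin handles bounded $m$, so we assume that $m$ exceeds a suitable constant. In particular,
\begin{equation}\label{eq:eps}
(\rho+K)\e\le\frac1{n+1}.
\end{equation}

\medskip\noindent\textbf{Auctions with spare objects.}
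The next two lemmas concern $\beta$ \emph{bidders} and a public set $O$ of at most $m$ \emph{objects}. Each bidder is played by a designated agent, who knows that bidder's utilities.

\begin{lemma}\label{lem:auction}
Let $1\le r\le4\lambda$. Suppose bidder $i$ has utility $u_i(o,t)$ for object $o$ at level $t\in\{0,\dots,2L\}$, nonincreasing in $t$. Suppose there are disjoint sets $H_i\subseteq O$ of size $r+1$ such that
\begin{equation}\label{eq:spare}
u_i(h,t)>u_i(o,t+4)\qquad\text{for all }h\in H_i,\ o\in O,\ 0\le t\le L.
\end{equation}
Then $O(\beta\lambda^4)$ bits suffice to find levels $t_o\in\{0,\dots,L\}$ and disjoint sets $H_i'$ of size $r$, whose union is the set of objects with positive level, such that
\begin{equation}\label{eq:stable}
u_i(h,t_h-1)\ge u_i(o,t_o)\qquad\text{for all }h\in H_i',\ o\in O.
\end{equation}
\end{lemma}

\begin{proof}
Start with all levels zero, and give each bidder $r$ tokens. While some bidder has a free token, the first such bidder $i$ names an object $o$ maximizing $u_i(o,t_o)$. Any token on $o$, possibly her own, is returned to its owner. She places a token on $o$, and $t_o$ increases by one. Let $H'_i$ be the set of objects that carry her tokens. An object carries a token exactly when its level is positive. Condition~\eqref{eq:stable} holds when a token is placed on $h$, and it persists while the token stays there, because other levels only rise.

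We claim that no level reaches $L$. Otherwise, consider the first moment at which one does, and let $a_t$ be the number of objects with level at least $t$. If $o\in H'_i$ and $h\in H_i$, then $t_h\ge t_o-4$. Indeed, $t_o\ge t_h+5$ would give
\[
u_i(o,t_o-1)\le u_i(o,t_h+4)<u_i(h,t_h),
\]
contradicting~\eqref{eq:stable}. For $t\ge1$, the tokens on objects of level at least $t$ belong to at least $a_t/r$ bidders. The sets $H_i$ of these bidders are disjoint and consist of objects of level at least $t-4$. Hence $a_{t-4}\ge(1+1/r)a_t$. Since $a_L\ge1$ and $L-4r\lambda\ge1$, we get
\[
a_1\ge(1+1/r)^{r\lambda}\ge2^\lambda\ge m.
\]
This is impossible, as $a_1\le r\beta<|O|\le m$.

At most $r\beta$ objects ever have positive level, so the auction ends within $r\beta L$ bids. Each bid takes $\lambda$ bits.
\end{proof}

When levels are prices, each spare object doubles the precision.

\begin{lemma}\label{lem:prices}
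Let $z_i:O\to\mathbb R$ be the utilities of the bidders. Suppose there are disjoint sets $H_i$ of size $2\lambda+1$ with $z_i(h)\ge z_i(o)-\Delta$ for all $h\in H_i$ and $o\in O$. Then $O(\beta\lambda^5)$ bits suffice to find prices $p:O\to[0,L\Delta]$, at most $4\lambda^2\beta$ of them positive, and distinct objects $o_i$ of positive price such that
\[
z_i(o_i)-p(o_i)\ge z_i(o)-p(o)-\e\qquad\text{for all }o\in O.
\]
\end{lemma}

\begin{proof}
Start with $p=0$. For $s=1,\dots,2\lambda$, put $\delta=\Delta/2^s$. Inductively, $H_i$ consists of $2\lambda+2-s$ objects, each of which maximizes $z_i-p$ up to an error of $2\delta$. So $u_i(o,t)=z_i(o)-p(o)-t\delta$ satisfies~\eqref{eq:spare}. Apply Lemma~\ref{lem:auction}, add $t_o\delta$ to each $p(o)$, and replace $H_i$ by $H_i'$. By~\eqref{eq:stable}, the error is now at most $\delta$.

At the end, each bidder has one object, with error at most $\Delta/2^{2\lambda}\le\e$. Step $s$ raises at most $2\lambda\beta$ prices, each by at most $L\Delta/2^s$, which gives the bounds on $p$.
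\end{proof}

\medskip\noindent\textbf{Trimming piles.}
For the next two lemmas, let $R\subseteq M$ be a public set, and suppose that agent $i$ knows a function $w_i:R\to[0,1]$. Let $w_0(g)=1$ for all $g\in R$. We use $Q=4\lambda n$ \emph{piles}, each a sequence of $S=8L\cdot2^\lambda$ \emph{slots}. A \emph{layout} puts every good of $R$ in a slot; a slot may hold any number of goods. An \emph{interval} $I$ is a run of $|I|$ consecutive slots in one pile, and $w_i(I)$ is the value of the goods in it. Let $\mu_i=w_i(R)/(QS)<1$. A layout is \emph{even} for $w_i$ if every interval satisfies
\begin{equation}\label{eq:even}
\bigl|w_i(I)-\mu_i|I|\bigr|\le\frac{\mu_i|I|}{64L}+\frac\Gamma8 .
\end{equation}
A random layout is even with high probability. We remove the randomness with the sampling argument of \citet{New91} and a binary search.

\begin{lemma}\label{lem:layout}
A layout that is even for all of $w_0,\dots,w_n$ can be found deterministically with $O(n\lambda^2)$ bits.
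\end{lemma}

\begin{proof}
Rounding every value down to a multiple of $1/m$ lowers both $w_i(I)$ and $\mu_i|I|$ by at most $1$. So it suffices for the rounded function to satisfy~\eqref{eq:even} with $\Gamma/16$ in place of $\Gamma/8$. If it does not, say that the layout \emph{fails} for that function.

Fix a rounded function $w$, and put the goods in independent, uniformly random slots. For an interval $I$, let $x=\E[w(I)]$ and $y=x/(64L)+\Gamma/16$. Since $x\le64Ly$, Bernstein's inequality gives
\[
\Pr\bigl[|w(I)-x|>y\bigr]\le2\exp\Bigl(-\frac{y^2}{2x+2y/3}\Bigr)\le2\exp\Bigl(-\frac y{192L}\Bigr)\le2m^{-6}.
\]
There are at most $QS^2\le m^4/2$ intervals, so the layout fails with probability at most $m^{-2}$.

Now draw a list of $J=2^{4\lambda}$ independent layouts. By Hoeffding's inequality, the fraction that fail for $w$ exceeds $m^{-2}+1/(4m)$ with probability at most $e^{-m^2/8}$. There are at most $(m+1)^m$ rounded functions. Hence some list has fewer than $J/(n+1)$ failing layouts for every one of them. Fix such a list in advance for each set $R$.

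Summed over the rounded versions of $w_0,\dots,w_n$, the list has fewer failures than entries. Each agent reports her number of failures in each half of the list, and we keep a half that again has fewer failures than entries. After $4\lambda$ steps of $O(n\lambda)$ bits, one layout remains, and it has no failures.
\end{proof}

\begin{lemma}\label{lem:trim}
If $|R|\ge Q\Gamma$, then $O(n\lambda^5)$ bits suffice to find disjoint bundles $B_1,\dots,B_Q\subseteq R$, each with at least $|R|/(4Q)$ goods, and disjoint sets $H_i\subseteq[Q]$ of size at least $3\lambda$, such that
\[
w_i(B_h)\ge w_i(B_o)-\Delta\qquad\text{for all }i\in N,\ h\in H_i,\ o\in[Q].
\]
\end{lemma}

\begin{proof}
Take the layout of Lemma~\ref{lem:layout}, and divide the piles into sets $H_i$ of size $4\lambda$. We will cut slots from the fronts of the piles, and $B_o$ denotes the goods currently left in pile $o$. There is one stage for each block size $\delta=2^\lambda,2^{\lambda-1},\dots,2$. A stage cuts at most $2L\delta$ slots from each pile, so the last $S/2$ slots are never cut. By~\eqref{eq:even} for $w_0$, these slots hold at least
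\[
\Bigl(1-\frac1{64L}\Bigr)\frac{|R|}{2Q}-\frac\Gamma8\ge\frac{|R|}{4Q}
\]
goods, as required.

Agent $i$ is \emph{active} in stage $\delta$ if $\mu_i\delta\ge\Gamma$, and she announces this with one bit. Once inactive, she stays inactive, her set $H_i$ no longer changes, and we call its piles \emph{closed}. For an active agent, \eqref{eq:even} gives
\begin{equation}\label{eq:linear}
\bigl|w_i(I)-\mu_i|I|\bigr|\le\mu_i\delta/4\qquad\text{whenever }|I|\le8L\delta.
\end{equation}
We maintain that, at the start of stage $\delta$, every active agent satisfies
\begin{equation}\label{eq:inv}
w_i(B_h)\ge w_i(B_o)-3\mu_i\delta\qquad\text{for all }h\in H_i,\ o\in[Q].
\end{equation}
In the first stage this follows from~\eqref{eq:linear}, because then $S=8L\delta$.

To carry out stage $\delta$, let $u_i(o,t)$ be the value under $w_i$ of pile $o$ after $t\delta$ further slots are cut. If $i$ is active, $h\in H_i$, $o\in[Q]$, and $t\le L$, then \eqref{eq:linear} and~\eqref{eq:inv} give
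\[
u_i(h,t)-u_i(o,t+4)\ge\bigl(-3+4-\tfrac12\bigr)\mu_i\delta>0.
\]
Apply Lemma~\ref{lem:auction} to the active agents and the piles that are not closed. The sets $H_i$ of these agents have equal size, since they were all active in every earlier stage. Put $t_o=2L$ for each closed pile $o$. Then~\eqref{eq:stable} holds for closed piles too: for $h'\in H_i'$ and any $h\in H_i$,
\[
u_i(h',t_{h'}-1)\ge u_i(h,t_h)\ge u_i(h,L)>u_i(o,L+4)\ge u_i(o,2L).
\]
Cut $t_o\delta$ slots from every pile $o$, and replace $H_i$ by $H'_i$ for every active agent. By~\eqref{eq:linear}, the last block cut from $h'$ is worth at most $\frac54\mu_i\delta\le3\mu_i(\delta/2)$. So every agent who was active in this stage now satisfies~\eqref{eq:inv} with $\delta/2$ in place of $\delta$.

There are $\lambda$ stages. Each costs $O(n\lambda^4)$ bits and shrinks each $H_i$ by at most one, so finally $|H_i|\ge3\lambda$. It remains to bound the error. Fix $i$, and let $\delta$ be the largest number in $\{2^\lambda,\dots,2,1\}$ with $\mu_i\delta<\Gamma$. By~\eqref{eq:even}, any interval of at most $8L\delta$ slots is worth at most $(8L+1)\Gamma$ to her. If $\delta=2^\lambda$, this applies to whole piles, and we are done. Otherwise, stage $2\delta$ was her last active stage, and it left her with error at most $3\mu_i\delta<3\Gamma$. Afterwards each of her piles loses an interval of at most $4L\delta$ slots, and no pile grows. Her final error is at most $3\Gamma+(8L+1)\Gamma\le\Delta$.
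\end{proof}

\medskip\noindent\textbf{Paying with goods.}
We now combine the auctions. The first step below chooses the coins, together with a private rescaling of each valuation. After rescaling, no good is worth more than its public face value to anyone, and each agent who needs payment values her own coins at almost their face value.

\begin{lemma}\label{lem:core}
Let $M'\subseteq M$ be public, and suppose agent $i$ knows $\hat v_i:M'\to[0,1]$. Then $O(n\lambda^{14})$ bits suffice to find disjoint sets $Y_1,\dots,Y_n\subseteq M'$, covering all but $O(n\lambda^{11})$ goods of $M'$, such that $\hat v_i(Y_j)\le\hat v_i(Y_i)+1$ for all $i,j\in N$.
\end{lemma}

\begin{proof}
If $|M'|<(2\lambda+1)Kn$, empty sets will do. Otherwise we proceed in three steps.

\emph{Step 1: reserving coins.} Let $\tau=1/(2K)$ and $z_i(g)=\ln\max\{\hat v_i(g),\tau\}$. Agent $i$ plays $K$ bidders, each with utility $z_i$ for the objects in $M'$. These utilities lie in an interval of length $\ln(2K)\le\Delta$, so Lemma~\ref{lem:prices} applies with arbitrary disjoint sets of $2\lambda+1$ goods. It yields prices $p$ and gives each agent $K$ goods of positive price, which we call her \emph{coins}. Define
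\[
\pi(g)=e^{p(g)}\ge1,\qquad \alpha_i=\max_{g\in M'}\frac{\max\{\hat v_i(g),\tau\}}{\pi(g)},\qquad w_i=\frac{\hat v_i}{\alpha_i}.
\]
The face values $\pi$ are public, while $\alpha_i$ is never announced. We have
\begin{align}
w_i(g)&\le\pi(g)&&\text{for every }g\in M',\label{eq:face}\\
\max\{\hat v_i(c),\tau\}&\ge e^{-\e}\alpha_i\pi(c)&&\text{for every coin $c$ of agent $i$}.\label{eq:coin}
\end{align}
Let $R$ be the set of goods with price zero. It contains no coin, and it omits at most $4\lambda^2Kn=O(n\lambda^{11})$ goods of $M'$. By~\eqref{eq:face}, $w_i(g)\le1$ for all $g\in R$.

\emph{Step 2: allocating the bulk.} While $|R|\ge Q\Gamma$, apply Lemma~\ref{lem:trim} to $R$. Then apply Lemma~\ref{lem:prices} to the resulting $Q$ bundles, with one bidder per agent and utilities $w_i(B_o)$. Give each agent the bundle she wins, and delete these $n$ bundles from $R$. Each iteration deletes at least $n|R|/(4Q)=|R|/(16\lambda)$ goods, so there are at most $\rho$ iterations. Fewer than $Q\Gamma=O(n\lambda^4)$ goods remain in $R$.

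Let $X_i$ be the union of the bundles given to agent $i$, and let $P_i$ be the sum of their prices. Then $0\le P_i\le\rho L\Delta=K-1$. Adding the guarantees of Lemma~\ref{lem:prices} over all iterations gives
\begin{equation}\label{eq:sum}
w_i(X_j)-P_j\le w_i(X_i)-P_i+\rho\e\qquad\text{for all }i,j\in N.
\end{equation}

\emph{Step 3: settling the prices.} Order each agent's coins by index. Her \emph{running totals} are the numbers $P_i+\pi(Z)$, where $Z$ is a prefix of this order. They start at $P_i\le K-1$, increase by at least $1$ at each step, and end at $K$ or above. So each agent has at most one running total in $(K-1,K]$. Split this interval into $n+1$ equal half-open parts. One part, say $(T,T+\frac1{n+1}]$, contains no running total of any agent.

Let $Z_i$ be the longest prefix of agent $i$'s coins whose running total is at most $T$. Let $c_i$ be her next coin, which exists because $T<K$. Then
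\begin{equation}\label{eq:gap}
P_i+\pi(Z_i)\le T\qquad\text{and}\qquad P_i+\pi(Z_i\cup\{c_i\})>T+\frac1{n+1}.
\end{equation}
Set $Y_i=X_i\cup Z_i$. This step uses only public information. Step~1 costs $O(Kn\lambda^5)=O(n\lambda^{14})$ bits, and Step~2 costs $O(\rho n\lambda^5)=O(n\lambda^7)$ bits.

To bound the envy, fix $i$ and $j$. By \eqref{eq:face}, \eqref{eq:gap}, and~\eqref{eq:sum},
\begin{equation}\label{eq:envy}
w_i(Y_j)\le w_i(X_j)+T-P_j\le w_i(X_i)+T-P_i+\rho\e.
\end{equation}
First suppose that $\hat v_i(c)\ge\tau$ for all coins $c$ of agent $i$. Then \eqref{eq:coin}, \eqref{eq:gap}, and~\eqref{eq:eps} give
\[
w_i(Z_i\cup\{c_i\})\ge(1-\e)\Bigl(T-P_i+\frac1{n+1}\Bigr)\ge T-P_i+\frac1{n+1}-K\e\ge T-P_i+\rho\e.
\]
Hence $w_i(Y_j)\le w_i(Y_i)+w_i(c_i)$. Multiplying by $\alpha_i$ and using $\hat v_i(c_i)\le1$ proves the claim.

Otherwise, some coin of agent $i$ has $\hat v_i(c)<\tau$, and~\eqref{eq:coin} gives $\alpha_i\le e^\e\tau\le1/K$. By~\eqref{eq:eps}, we have $T-P_i+\rho\e\le T+\frac1{n+1}\le K$. Multiplying~\eqref{eq:envy} by $\alpha_i$ now yields $\hat v_i(Y_j)\le\hat v_i(X_i)+1\le\hat v_i(Y_i)+1$.
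\end{proof}

\medskip\noindent\textbf{Completing the allocation.}
The leftover goods are handled by top trading cycles \citep{SS74}, followed by round robin in an order compatible with the remaining envy, as in \citet{BB18}. Recall that in each round of round robin, every agent in turn takes her favorite remaining good. An agent weakly prefers her pick to every later pick. So the outcome is EF1, and if all rounds use the same order, nobody envies an agent who comes after her.

\begin{lemma}\label{lem:complete}
Given a public EF1 partial allocation with $\ell$ unallocated goods, $O((n+\ell)\lambda)$ bits suffice to find an EF1 allocation in which no agent is worse off.
\end{lemma}

\begin{proof}
Maintain a path of agents, each pointing to the holder of her favorite bundle among those not yet removed. Whenever the path is empty, start it at any remaining agent. The last agent on the path announces her pointer. If it leads off the path, extend the path. Otherwise it closes a cycle, possibly a loop; the agents on the cycle take the bundles they point to and are removed with them. Every announcement adds an agent to the path or removes at least one, so there are at most $2n$ announcements.

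The collection of bundles is unchanged and nobody is worse off, so EF1 is preserved. Also, no agent envies anyone removed with her or after her. Now run round robin on the $\ell$ unallocated goods, in reverse order of removal. If $i$ picks before $j$, then she has no envy toward $j$ over the new goods. If she picks after $j$, then she has none over the old bundles. In each case the other part is EF1, and hence so is the union.
\end{proof}

\medskip\noindent\textbf{The protocol.}
Fix an integer $q\ge1$.
\begin{enumerate}
\item Run $q$ rounds of round robin, in any orders. If the goods run out, return the resulting EF1 allocation. Otherwise, let $F_i$ be the set of agent $i$'s picks, $f_i$ her first pick, and $s_i$ her value for her last pick.
\item Apply Lemma~\ref{lem:core} to the set $M'$ of remaining goods, with $\hat v_i=v_i/s_i$. These values lie in $[0,1]$, because all of $M'$ was available at agent $i$'s last pick. If $s_i=0$, then $v_i$ vanishes on $M'$, and she uses $\hat v_i=0$.
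\item Apply Lemma~\ref{lem:complete} to the partial allocation $(F_i\cup Y_i)_{i\in N}$.
\end{enumerate}
We must check that the input to the last step is EF1. Agent $i$ weakly prefers her pick in each round to $j$'s pick in the next round, so $v_i(F_j\setminus\{f_j\})\le v_i(F_i)-s_i$. Lemma~\ref{lem:core} gives $v_i(Y_j)\le v_i(Y_i)+s_i$. Adding these,
\[
v_i\bigl((F_j\cup Y_j)\setminus\{f_j\}\bigr)\le v_i(F_i\cup Y_i).
\]
The three steps cost $O(nq\lambda)$, $O(n\lambda^{14})$, and $O(n\lambda^{12})$ bits. Taking $q=1$ proves the theorem.
\end{proof}

A larger budget can be spent on a longer opening phase. If the order of the first round is chosen greedily, this nearly matches Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that, for all $b\ge C\lambda^{14}$, some deterministic EF1 protocol with budget $b$ has distortion $O(\min\{n,\sqrt{nD\lambda}\})$.
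\end{theorem}

\begin{proof}
Run the protocol above with $q=\Theta(b/\lambda)$, and conduct its first round as follows. For $\theta=1,\frac12,\dots,2^{-\lambda-1}$, and finally for $\theta=0$, go through the agents who have not yet picked. Each takes her favorite remaining good if it is worth at least $\theta$ to her, and passes otherwise. This costs $O(n\lambda)$ bits.

Let $A$ be the output. Let $a_i$ be agent $i$'s value for her picks in Step~1 of the protocol, and let $U=\sum_ia_i$. No later step makes an agent worse off, so $\SW(A)\ge U$.

We claim that $v_i(f_j)\le a_i+2a_j+\frac1{2n}$ for all $i,j$. If $i$ made her first pick no later than $j$, then $v_i(f_j)\le a_i$. Otherwise, let $\theta$ be the threshold at which $j$ picked. Agent $i$ passed at all earlier thresholds, when $f_j$ was still available. So $v_i(f_j)\le2\theta\le2a_j$ if $\theta>0$, and $v_i(f_j)\le2^{-\lambda-1}\le\frac1{2n}$ if $\theta=0$.

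Define $y(g)=1$ for goods picked in the first round, $y(g)=1/(r-1)$ for goods picked in round $r\in\{2,\dots,q\}$, and $y(g)=1/q$ for all other goods. Define $x(f_j)=2a_j+\frac1{2n}$, and $x(g)=0$ for goods outside the first round. A good that survives $r$ rounds is worth at most $a_i/r$ to agent $i$. Together with the claim, this gives
\begin{equation}\label{eq:dual}
v_i(g)\le a_i\,y(g)+x(g)\qquad\text{for all }i\in N,\ g\in M.
\end{equation}
Moreover, $x(M)=2U+\frac12$ and $y(M)\le n(2+\ln m)+m/q=O(\lambda(n+m/b))$.

Let $A^*$ be an optimal allocation. Since $v_i(A_i^*)\le1$ and $\min\{1,z\}\le\sqrt z$, inequality~\eqref{eq:dual} and Cauchy--Schwarz give
\[
\OPT\le\sum_i\Bigl(\sqrt{a_i\,y(A^*_i)}+x(A_i^*)\Bigr)\le\sqrt{U\,y(M)}+2U+\tfrac12 .
\]
Next we bound $\SW(A)$ from below. Summing agent $i$'s EF1 inequalities gives $n\,v_i(A_i)\ge1-v_i(G_i)$ for some set $G_i$ of at most $n$ goods. By~\eqref{eq:dual} and $y(g)\le1$, we have $v_i(G_i)\le na_i+2U+\frac12$. Averaging over $i$ yields $\SW(A)\ge\frac12-3U$, and hence $\SW(A)\ge\frac18$. It follows that
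\[
\frac{\OPT}{\SW(A)}\le\min\Bigl\{8n,\ \sqrt{8\,y(M)}+6\Bigr\}.
\]
Since $nD=\min\{n^2,\max\{n,m/b\}\}$, this is the stated bound.
\end{proof}

\section{Discussion}

When goods far outnumber agents, EF1 requires nearly complete rankings. We have shown that this is a limitation of rankings: with adaptive questions, polylogarithmically many bits per agent are enough. Beyond that point, the best distortion subject to EF1 is essentially the geometric mean of $n$ and the best unconstrained distortion.

Our protocol is an asymptotic result, and its constants and exponent are large. It remains open whether $O(n\log m)$ bits suffice. We also bound only the average over agents, and the auctions are sequential. One could ask for a protocol in which every agent sends polylogarithmically many bits in polylogarithmically many rounds. The list in Lemma~\ref{lem:layout} is the only nonconstructive ingredient; with public randomness, one can instead draw layouts until an even one appears.

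Finally, EF1 and approximate maximin shares can now each be achieved with near-linear communication. We do not know whether they can be achieved together at that cost, or whether Theorem~\ref{thm:ef1} extends beyond additive valuations.

\end{document}
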